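\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=25cm,textwidth=16cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\B{\{0,1\}}
\def\e{\epsilon}

\title{Fixed points, attractors and guarded cycles in Boolean networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Richard proved that a Boolean network has at most (resp. at least) one fixed point when each positive (resp. negative) cycle of its interaction graph has an arc whose removal puts its terminal vertex in a non-trivial initial component with only cycles of the other sign. We obtain both conclusions from a weaker condition, in which each cycle only has to shield one of its vertices from the vertices chosen in the other cycles. Under an additional acyclicity assumption, they strengthen to the uniqueness of the asynchronous attractor (resp. the absence of cyclic attractors). In particular, suppose that each cycle of a given sign has a vertex of in-degree at least two whose in-neighbors all lie on the cycle, and which belongs to at most $k$ cycles of that sign. For the positive sign, the attractor is unique whatever $k$ is. For the negative sign, all attractors are fixed points if $k\leq 2$, while for $k=3$ there may be no fixed point. This gives an existence theorem asked for by Richard. We also answer his question on the growth of the maximum number of fixed points.
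\end{abstract}

\section{Introduction}

Consider $n$ Boolean variables, each updated according to the values of the others and its own. Such a system is called a {\em Boolean network}, and is given by a map
\[
f:\B^n\to\B^n,\qquad f(x)=(f_1(x),\dots,f_n(x)).
\]
Its {\bf interaction graph} $G$ has vertex set $[n]=\{1,\dots,n\}$. It has a positive (resp. negative) arc from $u$ to $v$ if raising $x_u$ from $0$ to $1$ increases (resp. decreases) $f_v(x)$ for some $x$. Loops are allowed, and so are two arcs of opposite signs from $u$ to $v$; if there is no such pair, $G$ is {\em simple}. Paths and cycles are directed and repeat no vertex. A cycle is {\em negative} if it has an odd number of negative arcs, and {\em positive} otherwise. An {\em $\e$-cycle} is a cycle of sign $\e\in\{+,-\}$.

\medskip
The {\bf asynchronous graph} $\Gamma$ of $f$ has vertex set $\B^n$. Whenever $f_v(x)\neq x_v$, it has an arc from $x$ to the point obtained by flipping $x_v$. Its terminal strong components are the {\bf attractors} of $f$. Those of size one are the fixed points, and the others are {\em cyclic}. In models of gene regulation one usually knows $G$ much better than $f$, so one wants conditions on $G$ alone that control fixed points and attractors. The classical ones are the following.

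\begin{theorem}[\cite{A08,RC07,R10}]\label{classical}
Without positive cycles in $G$, there is a unique attractor, hence at most one fixed point. Without negative cycles, there is no cyclic attractor, hence at least one fixed point.
\end{theorem}

Richard \cite{R18} showed that, as far as fixed points are concerned, cycles of the forbidden sign can be allowed if they are suitably attached to cycles of the other sign. Say that a vertex of a cycle $C$ is {\bf closed} in $C$ if it has in-degree at least two and all its in-neighbors are in $C$. A cycle without closed vertex is {\bf open}.

\begin{theorem}[{\cite[Theorems 3 and 5]{R18}}]\label{old1}
Suppose that each $\e$-cycle has an arc $a$ whose terminal vertex lies in a non-trivial initial strong component of $G\setminus a$ without $\e$-cycle. Then $f$ has at most one fixed point if $\e=+$, and at least one if $\e=-$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4]{R18}}]\label{old2}
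If each positive cycle has a closed vertex lying in no other positive cycle, then $f$ has at most one fixed point.
\end{theorem}

In \cite{R18}, both uniqueness statements come from a more general theorem on {\em special arcs}, recalled in Section~\ref{sec:prelim}. No negative counterpart of that theorem or of Theorem~\ref{old2} is given. The paper ends by asking for an existence theorem in the spirit of Theorem~\ref{old2} when the negative cycles are vertex-disjoint.

\medskip
We give one condition that works for both signs. Two distinct cycles {\bf fork at} $v$ if their intersection is a path starting at $v$, possibly reduced to $v$. A vertex is an {\bf $\e$-gate} if it has in-degree at least two and no two $\e$-cycles fork at it. Cycles that fork at $v$ enter $v$ by different arcs, so the second requirement holds if all the $\e$-cycles through $v$ enter it by the same arc. The {\bf upstream set} $U(C,v)$ of a vertex $v$ of a cycle $C$ consists of the vertices outside $C$ from which there is a path to $v$ meeting $C$ only in $v$.

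We say that $G$ is {\bf $\e$-guarded} if one can choose an $\e$-gate $v_C$ in each $\e$-cycle $C$, and a linear order on the set $S$ of chosen gates, so that each set $U_C=U(C,v_C)$ satisfies:
\begin{itemize}
\item[$(a)$] $U_C$ contains no initial strong component of $G$;
\item[$(b)$] every vertex of $S\cap U_C$ is larger than $v_C$;
\item[$(c)$] no cycle contained in $U_C$ meets $S$.
\end{itemize}
Condition $(a)$ is automatic if $G$ is strongly connected, and $(b)$ and $(c)$ are automatic if $U_C$ avoids $S$. If the choice can be made so that, in addition, no $U_C$ contains a cycle, then $G$ is {\bf acyclically $\e$-guarded}. Our main results are the next two theorems.

\begin{theorem}\label{mainpos}
If $G$ is $+$-guarded, then $f$ has at most one fixed point. If $G$ is acyclically $+$-guarded, then $f$ has a unique attractor.
\end{theorem}

\begin{theorem}\label{mainneg}
If $G$ is $-$-guarded, then $f$ has at least one fixed point. If $G$ is acyclically $-$-guarded, then $f$ has no cyclic attractor.
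\end{theorem}

They contain Theorems~\ref{classical} and \ref{old2}, and also Theorem~\ref{old1} (Proposition~\ref{compare}). In Theorem~\ref{mainneg}, none of $(a)$, $(b)$, $(c)$ and acyclicity can be omitted (Remark~\ref{needed}). As a special case, let $G$ be strongly connected, with vertex-disjoint negative cycles. Then a fixed point exists as soon as each negative cycle $C$ has a vertex $v$ of in-degree at least two such that all the paths from the other negative cycles to $v$ meet $C\setminus v$.

\medskip
A closed vertex has an empty upstream set. In this case we determine exactly how far the hypothesis ``in no other cycle'' of Theorem~\ref{old2} can be relaxed, and the answer depends on the sign. A {\em subnetwork} of $f$ is obtained by fixing some variables, possibly none, and keeping the local functions of the others.

\begin{theorem}\label{closed}
\mbox{}
\begin{enumerate}
\item If each positive cycle has a closed vertex, then every subnetwork of $f$ has a unique attractor.
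\item If each negative cycle has a closed vertex lying in at most two negative cycles, then no subnetwork of $f$ has a cyclic attractor. With three in place of two, $f$ may have no fixed point.
\item If $G$ is simple and has an open positive (resp. negative) cycle, then some network with interaction graph $G$ has a subnetwork with two fixed points (resp. no fixed point).
\end{enumerate}
\end{theorem}

So, for simple $G$, all the subnetworks of all the networks on $G$ have at most one fixed point {\em if and only if} $G$ has no open positive cycle. The dual equivalence holds when each vertex is in at most two negative cycles, in particular when these cycles are disjoint, but it fails in general.

\begin{example}\label{ex:neg}
Let $H$ be a simple undirected graph with signed edges in which every negative cycle has a vertex of degree two. For instance, subdivide each edge of any graph and choose the signs arbitrarily. Let $G$ be obtained by replacing each edge with two opposite arcs of its sign.

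Let $v$ have exactly two neighbors. Every negative cycle of $G$ through $v$ contains both, so $v$ is closed in it. If two such cycles leave $v$ by the same arc, they also enter $v$ by the same arc. Otherwise their intersection contains the neighbors of $v$ but no arc leaving $v$. In neither case do they fork at $v$. Thus $G$ is acyclically $-$-guarded and $f$ has no cyclic attractor. If $H$ is $2$-edge-connected and has a negative cycle, then Theorem~\ref{old1} does not give a fixed point, since every $G\setminus a$ is strongly connected and has a negative cycle.
\end{example}

\begin{example}\label{ex:pos}
Take $m$ copies of the signed digraph on $\mathbb{Z}_4$ with positive arcs $i\to i+1$ and negative arcs $i+1\to i$. Join the vertices $0$ of consecutive copies by a negative cycle of length two. The positive cycles are the $2m$ cycles of length four, and each has a closed vertex. So $f$ has a unique attractor. The bound of \cite{R18} on the number of fixed points is $2^m$ here (Remark~\ref{growth}).
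\end{example}

The closest later work we know is by Richard and Tonello \cite{RT23}. They consider a strongly connected $G$ with cycles of both signs, whose unique positive (resp. negative) cycle meets all the cycles, and prove that there is a unique attractor (resp. no cyclic attractor). Such a graph is acyclically guarded by any vertex of in-degree at least two of that cycle, so Theorems~\ref{mainpos} and \ref{mainneg} extend their results to any number of cycles. Bridoux, Durbec, Perrot and Richard \cite{BDPR22} proved that it is NP-complete to decide if some network on $G$ has at least two fixed points, and NEXPTIME-complete to decide if some network on $G$ has none. This rules out a simple necessary and sufficient condition for existence. Arcs between the vertices of a cycle have also been exploited for conjunctive networks \cite{R15,T25}; here the local functions are arbitrary.

\medskip
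Our arguments for the uniqueness of fixed points stay close to those of \cite{A08,R18}. The main new argument is the proof of Theorem~\ref{mainneg}. It enlarges the asynchronous dynamics with transitions that flip self-sustained sets of vertices, and then freezes the gates one at a time. These sets resemble the unfounded sets of logic programming \cite{GRS91}, and the treatment of the last frozen gate is inspired by the semikernel method for kernels in digraphs \cite{GN84}.

\medskip
Section~\ref{sec:prelim} contains the basic tools and compares our hypotheses with those of \cite{R18}. Uniqueness is treated in Section~\ref{sec:uniq}, upper bounds in Section~\ref{sec:bounds}, and existence in Section~\ref{sec:exist}. Section~\ref{sec:concl} states what remains open.

\section{Preliminaries}\label{sec:prelim}

The {\em in-degree} of a vertex is the number of arcs ending at it, and a {\em source} has in-degree zero. An arc {\em enters} a set $X$ if it starts outside $X$ and ends in $X$. {\em Component} means strong component. It is {\em initial} if no arc enters it, and {\em non-trivial} if it contains a cycle. A non-empty set that no arc enters contains an initial component. We write $G[X]$ for the subgraph induced by $X$, and $G^X$ for $G$ without the arcs ending in $X$. Thus $G^X$ is the interaction graph obtained by making $f_v$ constant for all $v\in X$. The path from $u$ to $v$ in a cycle $C$ is $C[u,v]$; it has no arc if $u=v$.

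\medskip
For $A\subseteq\B^n$, let $\Delta(A)$ be the set of coordinates that are not constant on $A$, and write $\Delta(x,y)$ for $\Delta(\{x,y\})$. For $F\subseteq[n]$, let $\Gamma_F$ be obtained from $\Gamma$ by deleting the arcs that change a coordinate in $F$. The attractors of any digraph on $\B^n$ are its terminal components. Since each point reaches an attractor, we have:
\begin{equation}\label{freeze}
\parbox{0.85\textwidth}{\em If $F\subseteq F'$, if $A$ is an attractor of $\Gamma_F$ and if $x\in A$, then $A$ contains an attractor of $\Gamma_{F'}$ whose points agree with $x$ on $F'$.}
\end{equation}

The {\bf vote} at $x$ of an arc $a$ starting at $u$ is $a(x)=x_u$ if $a$ is positive, and $a(x)=1-x_u$ otherwise. Following \cite{R18}, let $G(x)$ be the spanning subgraph formed by the arcs whose vote at $x$ equals the value of their terminal vertex. These are the positive arcs whose ends have equal values and the negative arcs whose ends have different values. The value changes an even number of times around a cycle. Hence {\em a cycle is negative if and only if an odd number of its arcs are outside $G(x)$}.

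\medskip
The first part of the next lemma is \cite[Lemma 1]{R18}, and the third isolates an argument on canalizing arcs used in the same paper.

\begin{lemma}\label{local}
Let $v$ be a vertex and $x,y\in\B^n$.
\begin{enumerate}
\item If $f_v(x)=c$, and every arc ending at $v$ that votes $c$ at $x$ also votes $c$ at $y$, then $f_v(y)=c$.
\item If $v$ is not a source, then some arc ending at $v$ votes $f_v(x)$ at $x$.
\item If $v$ has in-degree at least two, there is $s_v\in\B$ such that, whenever $f_v(z)\neq s_v$, at least two arcs ending at $v$ vote $f_v(z)$ at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}[{\bf Proof}]
Go from $x$ to $y$ by flipping the coordinates of $\Delta(x,y)$ one by one. If $f_v$ loses the value $c$ when $u$ is flipped, this step witnesses an arc from $u$ to $v$ that votes $c$ at $x$ but not at $y$. This proves (1). If no arc ending at $v$ votes $f_v(x)$ at $x$, then $f_v$ is constant by (1), which proves (2).

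Suppose that (3) fails. Then, for each $c\in\B$, there is a point at which $f_v$ equals $c$ and exactly one arc $a_c$ ending at $v$ votes $c$. By (1), $f_v$ equals $c$ whenever $a_c$ votes $c$. So the conditions $a_0(z)=0$ and $a_1(z)=1$ are incompatible. Each prescribes one coordinate, so they prescribe opposite values of the same coordinate. Then $f_v(z)=a_0(z)$ for all $z$, and $v$ has in-degree one.
\end{proof}

We fix such a value $s_v$ for each vertex $v$ of in-degree at least two.

\medskip
An arc $a$ of an $\e$-cycle $C$, ending at $v$, is {\bf special} if, in $G\setminus a$, the vertex $v$ is not a source, $v$ is in no $\e$-cycle, and every path from a source or an $\e$-cycle to $v$ meets $C\setminus v$. For $\e=+$ this is Richard's definition, and he proved that two distinct fixed points differ at every vertex of some positive cycle without special arc \cite[Theorem 7]{R18}.

\begin{proposition}\label{compare}
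The graph $G$ is $\e$-guarded in each of the following cases.
\begin{enumerate}
\item The hypothesis of Theorem~\ref{old1} holds.
\item Each $\e$-cycle $C$ has a special arc, and the terminal vertices $v_C$ of these arcs satisfy $(a)$ and~$(c)$.
\end{enumerate}
\end{proposition}

\begin{proof}[{\bf Proof}]
(1) Call $v$ a {\em candidate} if it is the terminal vertex of an arc $a_v$ and lies in a non-trivial initial component $I_v$ of $G\setminus a_v$ without $\e$-cycle. Then $v$ has in-degree at least two. A cycle that meets $I_v$ and avoids $a_v$ is contained in $I_v$, so every $\e$-cycle meeting $I_v$ contains $a_v$. In particular, $v$ is an $\e$-gate.

Let $S$ be a minimal set of candidates meeting every $\e$-cycle. For an $\e$-cycle $C$, choose $v=v_C$ in $S\cap V(C)$. A path to $v$ meeting $C$ only in $v$ avoids $a_v$, so $U_C\subseteq I_v\setminus\{v\}$. Every vertex of $U_C$ is thus reachable from $v$, which gives $(a)$. If some $w\in S$ were in $U_C$, then every $\e$-cycle through $w$ would contain $v$, against the minimality of $S$. So $(b)$ and $(c)$ hold for any order.

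(2) Let $N(v)$ be the set of $\e$-cycles through $v$. All the cycles of $N(v_C)$ contain the special arc $a$ chosen in $C$, so $v_C$ is an $\e$-gate. A vertex $w\in U_C$ is in no $\e$-cycle of $G\setminus a$, so $N(w)\subseteq N(v_C)\setminus\{C\}$. Ordering $S$ by non-increasing $|N(v)|$ then gives $(b)$.
\end{proof}

\section{Uniqueness results}\label{sec:uniq}

A vertex $v$ of a positive cycle $C$ {\bf blocks} $C$ if $v$ has in-degree at least two, no positive cycle forks with $C$ at $v$, and $U(C,v)$ contains no source and no positive cycle. The terminal vertex of a special arc of $C$ blocks $C$. So does $v_C$ when $G$ is $+$-guarded: $(a)$ excludes sources, and $(c)$ excludes positive cycles, since these all meet $S$. The following theorem therefore implies both \cite[Theorem 7]{R18} and the first half of Theorem~\ref{mainpos}.

\begin{theorem}\label{twofixed}
Two distinct fixed points of $f$ differ at every vertex of some open positive cycle that no vertex blocks.
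\end{theorem}

We need two lemmas. In the first, the existence of the cycle is classical \cite{A08,RC07}.

\begin{lemma}\label{closest}
Let $A$ and $B$ be distinct attractors of $\Gamma_F$ whose points agree on $F$. Let $x\in A$ and $y\in B$ be at minimum Hamming distance, and let $D=\Delta(x,y)$. Then $G(x)[D]=G(y)[D]$, and this graph contains an open positive cycle of $G$.
\end{lemma}

\begin{proof}[{\bf Proof}]
The equality holds because $x$ and $y$ are opposite on $D$. Let $v\in D$. Then $v\notin F$, and $f_v(x)=x_v$, since otherwise flipping $x_v$ gives a point of $A$ closer to $y$. Similarly $f_v(y)=y_v$. By Lemma~\ref{local}(1), some arc ending at $v$ votes $x_v$ at $x$ but not at $y$. This arc is in $G(x)[D]$. So $G(x)[D]$ has no source, and has a shortest cycle $C$, which is positive.

Suppose that $v$ is closed in $C$. By symmetry we may assume $x_v\neq s_v$. By Lemma~\ref{local}(3), $G(x)$ has an arc $b$ that ends at $v$ and is not in $C$. It starts at a vertex $w$ of $C$. Since $G(x)$ is simple, $w$ is not the predecessor of $v$ in $C$. So $C[v,w]$ and $b$ form a shorter cycle of $G(x)[D]$, a contradiction.
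\end{proof}

\begin{lemma}\label{block}
Suppose that $v$ blocks $C$, that $C\subseteq G(x)$, that $x_v\neq s_v$, and that $f_u(x)=x_u$ for all $u\in U(C,v)$. Then $f_v(x)=s_v$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Otherwise, by Lemma~\ref{local}(3), $G(x)$ has an arc $b$ that ends at $v$ and is not in $C$. By Lemma~\ref{local}(2), each vertex of $U(C,v)$ is the end of an arc of $G(x)$. Walk backwards in $G(x)$ from $v$, starting with $b$, until a vertex $w$ of $C$ is reached. This does happen: until then the walk stays in $U(C,v)$, which contains no positive cycle. The arcs traversed and $C[v,w]$ form a cycle of $G(x)$. It is positive and forks with $C$ at $v$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{twofixed}}]
Let $x$ and $y$ be distinct fixed points, and let $C$ be the cycle given by Lemma~\ref{closest} for $F=\emptyset$, $A=\{x\}$ and $B=\{y\}$. If $v$ blocks $C$, then one of $x_v,y_v$ differs from $s_v$, and Lemma~\ref{block} shows that the corresponding point is not fixed.
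\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{mainpos}}]
It remains to treat the case where $G$ is acyclically $+$-guarded. For $A,B\subseteq\B^n$, let $\mathcal{C}(A,B)$ be the set of cycles of the graphs $G(x)[\Delta(x,y)]$ with $x\in A$ and $y\in B$. Consider the triples $(F,A,B)$ such that $F\subseteq S$, the sets $A$ and $B$ are distinct attractors of $\Gamma_F$ whose points agree on $F$, and
\[
u<v_C\qquad\text{for all }u\in F\text{ and }C\in\mathcal{C}(A,B).
\]
If $f$ has two attractors, there is such a triple with $F=\emptyset$. Take one with $|F|$ maximum.

By Lemma~\ref{closest}, $\mathcal{C}(A,B)$ is not empty. Choose $C$ in it with $v=v_C$ smallest, and let $x\in A$ and $y\in B$ be corresponding points. Then $v\notin F$, and $U_C\cap F=\emptyset$ by $(b)$. By symmetry, assume $x_v\neq s_v=y_v$. Starting from $x$, update the vertices of $U_C$ in a topological order. This leads to a point of $A$ that agrees with $x$ on $C$ and satisfies the hypotheses of Lemma~\ref{block}. Updating $v$ then gives a point of $A$ with value $s_v$ at $v$.

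By (\ref{freeze}), $\Gamma_{F\cup\{v\}}$ has attractors $A'\subseteq A$ and $B'\subseteq B$ whose points agree on $F\cup\{v\}$. Every $C'\in\mathcal{C}(A',B')$ belongs to $\mathcal{C}(A,B)$ and avoids $v$, so $v<v_{C'}$. The triple $(F\cup\{v\},A',B')$ contradicts the choice of $F$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{closed}(1) and (3)}]
Two attractors of a subnetwork obtained by fixing $F$ give two attractors of $\Gamma_F$ whose points agree on $F$. So (1) follows from Lemma~\ref{closest}.

For (3), let $C$ be an open cycle. We define a network $h$. If $v$ is outside $C$ or has in-degree one, let $h_v$ be the conjunction of the votes of the arcs ending at $v$. Otherwise, let $a$ be the arc of $C$ ending at $v$, and let $E$ be the set of the other arcs ending at $v$. Choose $b\in E$ starting outside $C$, and set
\[
h_v(x)=a(x)\lor\bigwedge_{e\in E}e(x)\ \text{ if $b$ is positive},\qquad
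h_v(x)=a(x)\land\bigvee_{e\in E}e(x)\ \text{ if $b$ is negative}.
\]
Since $G$ is simple, it is the interaction graph of $h$. Once the variables outside $C$ are fixed to $0$, each vertex of $C$ copies the vote of its arc in $C$. This subnetwork has two fixed points if $C$ is positive, and none if $C$ is negative.
\end{proof}

\section{Upper bounds}\label{sec:bounds}

Let $A(n,d)$ be the maximum size of a subset of $\B^n$ with pairwise Hamming distances at least $d$, with $A(n,\infty)=1$. Each bound below is attached to a class of positive cycles and has the form $\min(2^\tau,A(n,g))$. Here $\tau$ is the minimum size of a set $I$ such that $G^I$ has no cycle in the class, membership being evaluated in $G^I$. The number $g$ is the minimum length of a cycle of $G$ in the class, or $\infty$ if there is none.

For all positive cycles, this is a bound on attractors \cite{A08,R09}. For positive cycles without special arc, with parameters $\tilde\tau^+$ and $\tilde g^+$, it is a bound on fixed points \cite[Corollary 1]{R18}. We improve both by shrinking the classes. Let $\tau^\circ,g^\circ$ be the parameters of the open positive cycles, and $\tau^*,g^*$ those of the open positive cycles that no vertex blocks.

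\begin{corollary}
The network $f$ has at most $\min(2^{\tau^*},A(n,g^*))$ fixed points, and at most $\min(2^{\tau^\circ},A(n,g^\circ))$ attractors.
\end{corollary}

\begin{proof}[{\bf Proof}]
Distinct fixed points are at distance at least $g^*$ by Theorem~\ref{twofixed}. Points in distinct attractors are at distance at least $g^\circ$ by Lemma~\ref{closest}.

Two fixed points that agree on a set $I$ are fixed points of a network with interaction graph $G^I$. If $I$ realizes $\tau^*$, they are equal by Theorem~\ref{twofixed}. Finally, if two distinct attractors contain points that agree on $I$, then (\ref{freeze}) and Lemma~\ref{closest} give an open positive cycle disjoint from $I$. It is also open in $G^I$, so this cannot happen when $I$ realizes $\tau^\circ$.
\end{proof}

\begin{remark}\label{growth}
Richard asked whether the maximum number of fixed points of a network on $G$ must tend to infinity with $\tilde\tau^+$ \cite[Section 6]{R18}. The answer is no, even for strongly connected graphs. In Example~\ref{ex:pos}, the two positive cycles of a copy have the same vertices and no common arc. So neither has a special arc in $G^I$ when $I$ misses that copy. Hence $\tilde\tau^+=m$ and $\tilde g^+=4$, and $A(4m,4)\geq 2^m$ by repetition coding. But $\tau^\circ=0$, so every network on $G$ has at most one fixed point.
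\end{remark}

\section{Existence results}\label{sec:existence}

We now prove Theorem~\ref{mainneg}. Suppose that $G$ is $-$-guarded, and fix the gates $v_C$ and the order on $S$. A set $X\subseteq[n]$ is a {\bf move} at $x$ if at least one of the following holds:
\begin{itemize}
\item $X=\{t\}$ and $f_t(x)\neq x_t$ (an {\em ordinary move});
\item $X$ is a non-trivial initial component of $G(x)$ contained in some $U_C$ (a {\em group move}).
\end{itemize}
By $(c)$, group moves avoid $S$. For $F\subseteq[n]$, let $\Lambda_F$ be the digraph on $\B^n$ in which each move $X$ at $x$ disjoint from $F$ gives an arc from $x$ to the point obtained by flipping all the coordinates in $X$. Property (\ref{freeze}) also holds for these digraphs. We prove the following stronger statement.

\begin{theorem}\label{extended}
Every attractor of $\Lambda_\emptyset$ is a single point.
\end{theorem}

The proof uses three lemmas. The first produces moves, and the second shows that certain sets of coordinates can never change.

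\begin{lemma}\label{findmove}
If $X$ is a non-empty subset of some $U_C$ and no arc of $G(x)$ enters $X$, then $X$ contains a move at $x$.
\end{lemma}

\begin{proof}[{\bf Proof}]
The set $X$ contains an initial component of $G(x)$. If it is non-trivial, it is a group move. Otherwise it consists of a source $t$ of $G(x)$. By $(a)$, $t$ is not a source of $G$, so $f_t(x)\neq x_t$ by Lemma~\ref{local}(2).
\end{proof}

\begin{lemma}\label{trap}
Suppose that no arc of $G(x)$ enters $T$, and that every move at $x$ disjoint from $F$ is disjoint from $T$. Then every point reachable from $x$ in $\Lambda_F$ agrees with $x$ on $T$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Otherwise there is a point $y$ that agrees with $x$ on $T$, and a move $Y$ at $y$ that meets $T$ and avoids $F$. Every arc of $G(x)$ ending in $T$ has both ends in $T$, and so belongs to $G(y)$.

If $Y=\{t\}$ is ordinary, then $f_t(x)=x_t$ by hypothesis, and Lemma~\ref{local}(1) gives $f_t(y)=y_t$, a contradiction. If $Y$ is a group move, then an arc of $G(x)$ ending in $Y\cap T$ starts in $T$, and also in $Y$ since it belongs to $G(y)$. By Lemma~\ref{findmove}, $Y\cap T$ contains a move at $x$, again a contradiction.
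\end{proof}

The third lemma extends the second half of Theorem~\ref{classical} to the enlarged dynamics. It adapts the standard argument for monotone networks: go up as long as possible, then go down. We use the following form of Harary's balance theorem (see \cite[Theorem 8 and Lemma 6]{R18}): {\em the vertices of a strongly connected signed digraph without negative cycle can be colored with $0$ and $1$ so that an arc is positive exactly when its ends have the same color.}

\begin{lemma}\label{negcycle}
If $A$ is an attractor of $\Lambda_F$ with $|A|\geq 2$, then $G[\Delta(A)]$ has a negative cycle.
\end{lemma}

\begin{proof}[{\bf Proof}]
Suppose not, and let $K$ be an initial component of $G[\Delta(A)]$. Note that $K\cap F=\emptyset$. Color $K$ as above, and exchange the roles of $0$ and $1$ in the coordinates of color $1$. This change of variables preserves the signs of the cycles and the moves. So we may assume that all the arcs of $G[K]$ are positive.

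At a point of $A$, a move disjoint from $F$ is a strongly connected subset of $\Delta(A)$. So it is contained in $K$ or disjoint from $K$. The in-neighbors of $K$ outside $K$ are constant on $A$. Hence, for $x\in A$, the set of moves contained in $K$ depends only on the restriction of $x$ to $K$. It is therefore enough to find $x\in A$ with no move contained in $K$: the coordinates in $K$ could then never change along a path from $x$, contrary to $K\subseteq\Delta(A)$.

Since $G[K]$ has only positive arcs, $x$ is constant on each move at $x$ contained in $K$. Call such a move {\em increasing} if this constant is $0$, and {\em decreasing} otherwise. Let $P$ be the set of points of $A$ without increasing move. It contains every point of $A$ with the most ones in $K$. We prove that
\[
\text{\em a decreasing move at a point of $P$ leads to a point of $P$.}
\]
A point of $P$ with the fewest ones in $K$ is then as required.

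\medskip
Let $X$ be a decreasing move at $x\in P$, leading to $y$. The arcs from $X$ to $K$ vote $1$ at $x$ and $0$ at $y$, and the other arcs ending in $K$ keep their votes. Therefore:
\begin{itemize}
\item[$(i)$] an arc ending in $K$ that votes $0$ at $x$ starts outside $X$ and votes $0$ at $y$;
\item[$(ii)$] if $X$ is a group move, then every arc ending in $X$ votes $0$ at $y$.
\end{itemize}
For $(ii)$, note that the arcs entering $X$ are outside $G(x)$, so they vote $0$ at $x$. Now suppose that $y$ has an increasing move $Y$.

Assume first that $Y=\{t\}$ is ordinary, so that $y_t=0$ and $f_t(y)=1$. By $(i)$ and Lemma~\ref{local}(1), $f_t(x)=1$. Since $x\in P$, we have $x_t=1$. So $t\in X$, and $X$ is a group move because $f_t(x)=x_t$. By $(ii)$ and Lemma~\ref{local}(2), $f_t(y)=0$, a contradiction.

Assume now that $Y$ is a group move. An arc of $G(x)$ ending in $Y\setminus X$ votes $0$ at $x$. By $(i)$ it starts outside $X$ and belongs to $G(y)$, so it starts in $Y\setminus X$. If $Y\setminus X$ were not empty, Lemma~\ref{findmove} would give an increasing move at $x$. Hence $Y\subseteq X$. If $X$ is a group move, then some arc of $G$ enters $Y$ by $(a)$, and it votes $0$ at $y$ by $(ii)$. Otherwise $Y=X=\{t\}$ and $f_t(x)=0$. By Lemma~\ref{local}(2), some arc ending at $t$ votes $0$ at $x$, and by $(i)$ it enters $Y$ and votes $0$ at $y$. In both cases an arc of $G(y)$ enters $Y$, a contradiction.
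\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{extended}}]
Consider the pairs $(F,A)$ such that $F\subseteq S$, the set $A$ is an attractor of $\Lambda_F$ with $|A|\geq 2$, and
\[
u<v_C\qquad\text{for all $u\in F$ and all negative cycles $C$ of $G[\Delta(A)]$}.
\]
If the theorem fails, there is such a pair with $F=\emptyset$. Take one with $|F|$ maximum. By Lemma~\ref{negcycle}, $G[\Delta(A)]$ has a negative cycle $C$. Choose it with $v=v_C$ smallest. Then $v\notin F$, and $U_C\cap F=\emptyset$ by $(b)$.

\medskip
Since $v\in\Delta(A)$, some point of $A$ has value $s_v$ at $v$. By (\ref{freeze}), $A$ contains an attractor $A'$ of $\Lambda_{F\cup\{v\}}$ on which $v$ has value $s_v$. Every negative cycle $C'$ of $G[\Delta(A')]$ lies in $G[\Delta(A)]$ and avoids $v$, so $v<v_{C'}$. By the choice of $F$, the set $A'$ is a single point $x$. Thus every move at $x$ disjoint from $F$ contains $v$. There is such a move because $|A|\geq 2$, and group moves avoid $S$. Hence
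\begin{equation}\label{only}
\text{\em $f_v(x)\neq x_v=s_v$, and $\{v\}$ is the only move at $x$ disjoint from $F$.}
\end{equation}

Let $T$ be the set of vertices that are not reachable from $v$ in $G(x)$. No arc of $G(x)$ enters $T$, and $v\notin T$. By (\ref{only}) and Lemma~\ref{trap}, $T$ is disjoint from $\Delta(A)$, and thus from $C$.

\medskip
By (\ref{only}) and Lemma~\ref{local}(3), two distinct arcs $b_1,b_2$ ending at $v$ are outside $G(x)$. Let $w_1,w_2$ be their initial vertices, and suppose that neither is in $T$. Take an out-tree of $G(x)$ rooted at $v$ and containing $w_1$ and $w_2$, and let $P_i$ be its path from $v$ to $w_i$. The cycle formed by $P_i$ and $b_i$ has exactly one arc outside $G(x)$, so it is negative. The two cycles intersect in $P_1\cap P_2$, a path starting at $v$. This is impossible since $v$ is a $-$-gate.

So some $w_i$ is in $T$. It is an in-neighbor of $v$ outside $C$, and hence $T\cap U_C\neq\emptyset$. An arc of $G(x)$ ending in $T\cap U_C$ starts in $T$, thus outside $C$, and thus in $U_C$. By Lemma~\ref{findmove}, $T\cap U_C$ contains a move at $x$. This move avoids both $F$ and $v$, which contradicts (\ref{only}).
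\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{mainneg}}]
By Theorem~\ref{extended}, some point has no move, and such a point is fixed by $f$. If no $U_C$ contains a cycle, then there are no group moves, and $\Lambda_\emptyset=\Gamma$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{closed}(2)}]
Let $C$ be a negative cycle, and let $C'$ be a shortest negative cycle of $G[V(C)]$. Let $v$ be a closed vertex of $C'$ lying in at most two negative cycles. Then $U(C,v)=\emptyset$, and we claim that $v$ is a $-$-gate.

If two negative cycles fork at $v$, one of them is $C'$; call the other $D$. The predecessor $w$ of $v$ in $D$ is in $C'$, so it lies on the path $C'\cap D$, and $D[v,w]=C'[v,w]$. By the choice of $C'$, the vertex $w$ is also the predecessor of $v$ in $C'$. Then $D$ and $C'$ differ only in the sign of one arc, so they are not both negative. This proves the claim.

Thus $G$ is acyclically $-$-guarded. The same holds for every $G^F$, since the hypothesis passes from $G$ to $G^F$. The attractors of a subnetwork obtained by fixing $F$ correspond to those of the network in which each $f_t$, $t\in F$, is replaced by the prescribed constant. By Theorem~\ref{mainneg}, none is cyclic.

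\medskip
For the last assertion, take $f_i(x)=\neg x_{i-1}\land\neg x_{i-2}$ for $i\in\mathbb{Z}_4$; the underlying digraph is a classical example of a digraph without kernel. The negative cycles are the four triangles $i\to i+1\to i+2\to i$. The vertex $i+2$ is closed in this triangle, and each vertex is in three triangles. Any two vertices are adjacent, so a fixed point has at most one coordinate equal to $1$. The zero point is not fixed, and if $x_i$ is the only $1$, then $f_{i+3}(x)=1$. So $f$ has no fixed point.
\end{proof}

Proposition~\ref{compare}(2) now gives a negative counterpart of Richard's theorem on special arcs.

\begin{corollary}\label{dual}
Suppose that each negative cycle $C$ has a special arc, ending at $v_C$. If no $U_C$ contains an initial component of $G$ or a cycle through one of the chosen vertices, then $f$ has a fixed point.
\end{corollary}

\begin{remark}\label{needed}
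Each hypothesis of Theorem~\ref{mainneg} is needed. The first three networks below have no fixed point, and for the indicated gates exactly one of $(a)$, $(b)$, $(c)$ fails.
\begin{itemize}
\item $f(x)=(x_1,\ x_1\land\neg x_2,\ x_1\lor\neg x_3)$. The negative cycles are the loops at the gates $2$ and $3$, both with upstream set $\{1\}$, so $(a)$ fails. If $x_1=1$ then $f_2(x)\neq x_2$, and if $x_1=0$ then $f_3(x)\neq x_3$.
\item $f(x)=(x_2\land x_3,\ x_1\lor\neg x_3,\ \neg x_1\land x_2)$. The negative cycles have vertex sets $\{1,3\}$ and $\{2,3\}$. The gates $1$ and $2$ have upstream sets $\{2\}$ and $\{1\}$, so $(b)$ fails. In a fixed point, $x_3=0$ would force $x_1=0$, $x_2=1$ and $f_3(x)=1$, while $x_3=1$ would force $x_1=x_2$ and $f_3(x)=0$.
\item $f(x)=(\neg x_1\lor x_2,\ x_2\land\neg x_3,\ \neg x_1\lor x_2)$. The negative cycles have vertex sets $\{1\}$ and $\{2,3\}$. The gates $1<2$ have upstream sets $\{2,3\}$ and $\emptyset$, so $(c)$ fails. The last two fixed point equations force $x_2=0$, and then $f_1(x)\neq x_1$.
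\item $f(x)=(\neg x_1\lor x_2,\ x_1\land x_2)$. The hypothesis of Theorem~\ref{old1} holds for $\e=-$, but $\{00,10\}$ is an attractor (compare \cite[Example 13]{RT23}). So acyclicity is needed for the second assertion.
\end{itemize}
\end{remark}

\section{Concluding remarks}\label{sec:concl}

A perfect duality would give a fixed point whenever every negative cycle has a closed vertex, or whenever every negative cycle has a special arc. Both statements are false. For closed vertices, Theorem~\ref{closed} gives the exact number of negative cycles through the vertex at which the duality breaks. For special arcs, the first network of Remark~\ref{needed} is a counterexample, since its two negative loops are special.

\medskip
That network is not strongly connected, and we have not settled the following question. {\em If $G$ is strongly connected and every negative cycle has a special arc, must $f$ have a fixed point?} By Corollary~\ref{dual}, the answer is yes unless some chosen vertex lies on a cycle inside the upstream set of another. In particular it is yes when the negative cycles are pairwise arc-disjoint, since the upstream sets then meet no negative cycle. In the remaining case a group move may contain a gate, and the proof of (\ref{only}) does not apply.

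\medskip
Our existence proof gives no useful bound on the number of steps needed to reach a fixed point. {\em If $G$ is acyclically $-$-guarded, does every point reach a fixed point by an asynchronous path of length polynomial in $n$?}

\begin{thebibliography}{99}

\bibitem{A08} J. Aracena. Maximum number of fixed points in regulatory Boolean networks. {\em Bull. Math. Biol.} 70 (2008), 1398--1409.

\bibitem{BDPR22} F. Bridoux, A. Durbec, K. Perrot and A. Richard. Complexity of fixed point counting problems in Boolean networks. {\em J. Comput. System Sci.} 126 (2022), 138--164.

\bibitem{GN84} H. Galeana-S\'anchez and V. Neumann-Lara. On kernels and semikernels of digraphs. {\em Discrete Math.} 48 (1984), 67--76.

\bibitem{R09} A. Richard. Positive circuits and maximal number of fixed points in discrete dynamical systems. {\em Discrete Appl. Math.} 157 (2009), 3281--3288.

\bibitem{R10} A. Richard. Negative circuits and sustained oscillations in asynchronous automata networks. {\em Adv. Appl. Math.} 44 (2010), 378--392.

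\bibitem{R15} A. Richard. Fixed point theorems for Boolean networks expressed in terms of forbidden subnetworks. {\em Theoret. Comput. Sci.} 583 (2015), 1--26.

\bibitem{R18} A. Richard. Fixed points and connections between positive and negative cycles in Boolean networks. {\em Discrete Appl. Math.} 243 (2018), 1--10. arXiv:1509.07702.

\bibitem{RC07} A. Richard and J.-P. Comet. Necessary conditions for multistationarity in discrete dynamical systems. {\em Discrete Appl. Math.} 155 (2007), 2403--2413.

\bibitem{RT23} A. Richard and E. Tonello. Attractor separation and signed cycles in asynchronous Boolean networks. {\em Theoret. Comput. Sci.} 947 (2023), 113706. arXiv:2206.11651.

\bibitem{T25} V.-G. Trinh, S. Pastva, J. Rozum, K. H. Park and R. Albert. On the number of asynchronous attractors in AND-NOT Boolean networks. arXiv:2503.19147, 2025.

\bibitem{GRS91} A. Van Gelder, K. A. Ross and J. S. Schlipf. The well-founded semantics for general logic programs. {\em J. ACM} 38 (1991), 620--650.

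\end{thebibliography}

\end{document}
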